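\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Ker}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\ind}{\mathop{\downarrow}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title{A rosy $\NSOP_1$ theory which is not simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
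We construct a decidable theory which is rosy and $\NSOP_1$ but not simple, answering a question of d'Elb\'ee and Kim. The theory has quantifier elimination, weak elimination of imaginaries, and disintegrated algebraic closure. Its relations approximate a parametrized family of inner products. We obtain it from a notion of genericity modelled on the one that Bhardwaj and Tran found for the square-free numbers.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In \cite{BT}, Bhardwaj and Tran determined the theories of the additive groups $\zz$ and $\qq$ with a predicate for the square-free elements, following the work of Kaplan and Shelah \cite{KS} on the primes. Their predicate obeys one constraint for each prime and is otherwise random. They express this as \emph{genericity}: every nontrivial locally satisfiable system has solutions. Genericity is first-order because each system has a \emph{boundary}, beyond which the primes impose no condition \cite[Lemma 2.7]{BT}. The spare primes are also a resource, as a requirement that some term is not square-free can be met by spending one of them \cite[proof of Lemma 2.11]{BT}. We regard this as a recipe for building theories, and apply it to a problem of pure model theory.

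\medskip\noindent Two well-studied classes extend the simple theories and retain a symmetric notion of independence. These are the \emph{rosy} theories, governed by thorn-forking \cite{Ons, EO, Adler}, and the $\NSOP_1$ theories, governed by Kim-forking \cite{CR, KR}. The question whether a theory in both classes must be simple was raised by d'Elb\'ee \cite{dEthesis} and Kim \cite{Kim}; see \cite[Section 1]{FM} for its recent status.

Earlier results point towards a positive answer. Familiar non-simple $\NSOP_1$ theories, such as generic incidence structures \cite{CK} and algebraically closed fields with a generic subgroup \cite{dE}, are not rosy. Conant \cite{Conant} proved that modular free amalgamation theories, which are rosy, are simple as soon as they are $\NSOP_3$. A theorem of Gomez, reported in \cite{FM}, derives a positive answer from the stable Kim-forking conjecture. Freitag and Mutchnik \cite{FM} have since refuted stable forking, but their theory is simple and so does not decide the question. We show that the answer is negative:

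\begin{thm}\label{main1}
There is a complete decidable theory $T$ in a countable language which is rosy and $\NSOP_1$ and has $\TP_2$. In particular, $T$ is not simple. A reduct of $T$ to one ternary relation has the same properties.
\end{thm}

\noindent As far as algebraic closure and imaginaries are concerned, $T$ is about as plain as a theory can be:

\begin{thm}\label{main2}
The theory $T$ has quantifier elimination and weak elimination of imaginaries, and $\acl(A)=\bigcup_{a\in A}\acl(a)$ for every set $A$ of real elements. Thorn-independence in $T^{\eq}$ coincides with algebraic independence.
\end{thm}

\noindent The starting point is the generic family of equivalence relations $E_p$ indexed by parameters $p$, which is $\NSOP_1$ and has $\TP_2$ \cite{CR}. It is not rosy, because the imaginaries $a/E_p$, with $a$ fixed and $p$ varying, give arbitrarily long thorn-forking chains. We keep this pattern but hide it from $T^{\eq}$. In a model of $T$, each element $p$ attaches to each element $x$ a unit vector $v_{p,x}$ in a Hilbert space, and the relation $v_{p,x}=v_{p,y}$ replaces $E_p$. The language contains only finite-valued approximations $d_1,d_2,\ldots$ to the inner products. Kim-forking detects the vectors, although thorn-forking does not:

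\begin{thm}\label{main3}
Sets $A$ and $B$ of real elements are Kim-independent over a model $M$ of $T$ if and only if $\acl(A)\cap\acl(B)\subseteq M$ and, for all $p\in M$, $x\in\acl(A)$ and $y\in\acl(B)$, the vectors $v_{p,x}$ and $v_{p,y}$ become orthogonal after subtracting their projections on the closed span of $\{v_{p,m}:m\in M\}$.
\end{thm}

\noindent The difficulty is to make genericity first-order. If each $d_j$ is just required to lie within a fixed distance of the inner product, then solvability of a system is a closed condition on the inner products of its parameters, and in general not an open one. Here we borrow the idea of \cite{BT}, with a sequence of \emph{levels} in place of the primes. At level $k$ an element may point to at most $k$ others. This slightly increases the error allowed, at the price of a quantifier-free local condition. The key step, Lemma \ref{boundary}, shows that spending one level beyond those mentioned in a formula makes all the later levels unnecessary.

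Several ingredients have precedents. The parametrization is in the spirit of \cite[Section 6]{CR}. Hilbert spaces gave non-simple $\NSOP_1$ theories of continuous logic in \cite{BHV}. Finite sets of growing size occur in the non-low theory of \cite{CaK}, and Casanovas and Wagner \cite{CW} used distances to produce hyperimaginaries that cannot be eliminated. The use of Neumann's lemma and amalgamation to study imaginaries is standard; see \cite{CP}.

\medskip\noindent Section 2 introduces $T$ and its notion of genericity. Section 3 treats quantifier elimination, decidability and imaginaries. Section 4 deals with rosiness, $\NSOP_1$ and $\TP_2$.

\subsection*{Notation and conventions}
The letters $i,j,k,l$ denote positive integers unless stated otherwise. Hilbert spaces are real. We allow the empty structure, and count $\top$ and $\bot$ as quantifier-free formulas. For a set $S$ and $a\notin S$, let $\Delta(a,S)$ be the set of triples from $S\cup\{a\}$ which have at least one entry equal to $a$ and at least one entry in $S$. The substructure generated by $A$ is $\cl(A)$. All our function symbols are unary, so $\cl(A\cup B)=\cl(A)\cup\cl(B)$.

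\section{Genericity of the example}

\noindent A {\bf kernel} on a set $X$ is a map $\kappa:X^3\to[-1,1]$ such that for each $p\in X$ there are unit vectors $(v_{p,x})_{x\in X}$ in some Hilbert space with
$$\kappa(p,x,y)=\la v_{p,x},v_{p,y}\ra\quad\text{for all }x,y\in X.$$
Equivalently, every finite matrix $(\kappa(p,x_i,x_j))_{i,j}$ is symmetric and positive semidefinite with ones on the diagonal. Let $\Ker(X)$ be the set of kernels on $X$. For $g:X'\to X$, set $g^*\kappa(p,x,y)=\kappa(gp,gx,gy)$.

\begin{lem}\label{kernels}
Kernels have the following properties:
\begin{enumerate}
\item[(i)] $\Ker(X)$ is closed and convex in $[-1,1]^{X^3}$, and a map is a kernel if its restrictions to finite subsets of $X$ are kernels;
\item[(ii)] if $\kappa\in\Ker(X)$ and $g:X'\to X$, then $g^*\kappa\in\Ker(X')$;
\item[(iii)] kernels on $X_1$ and $X_2$ which agree on $X_1\cap X_2$ have a common extension in $\Ker(X_1\cup X_2)$;
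\item[(iv)] suppose $|S|\le k$, $a\notin S$, $0<\varepsilon\le 1$, $\lambda\in\Ker(S\cup\{a\})$, $\kappa\in\Ker(S)$, and $|\lambda-\kappa|\le\varepsilon^2/k$ on $S^3$. Then $\kappa$ extends to $\lambda'\in\Ker(S\cup\{a\})$ with $|\lambda'-\lambda|\le\varepsilon$ everywhere.
\end{enumerate}
\end{lem}
\begin{proof}
Statements (i) and (ii) are clear from the description by matrices. For (iii), treat each $p$ separately. If $p\in X_1\cap X_2$, identify the closed spans of the vectors indexed by $X_1\cap X_2$ in the two Hilbert spaces, and make their complements orthogonal. If $p$ lies in only one of the sets, give the elements outside that set new orthonormal vectors.

For (iv), put $\lambda'(a,\cdot,\cdot)=\lambda(a,\cdot,\cdot)$. Fix $p\in S$, and let $G$ and $G'$ be the matrices $\lambda(p,\cdot,\cdot)$ and $\kappa(p,\cdot,\cdot)$ on $S$. The columns of $G^{1/2}$ have Gram matrix $G$. Projecting the vector of $a$ on the span of the other vectors, we thus get $w\in\rr^S$ with $\|w\|\le1$ and $(\lambda(p,a,b))_{b\in S}=G^{1/2}w$. Define $\lambda'(p,\cdot,\cdot)$ by giving the elements of $S$ the columns of $(G')^{1/2}$, and giving $a$ the unit vector $(w,\sqrt{1-\|w\|^2})\in\rr^S\oplus\rr$. In operator norm $\|G-G'\|\le\varepsilon^2$, so
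$$G\le G'+\varepsilon^2I\le\big((G')^{1/2}+\varepsilon I\big)^2,$$
and likewise with $G$ and $G'$ exchanged. The square root is operator monotone, so $\|G^{1/2}-(G')^{1/2}\|\le\varepsilon$. The estimate follows.
\end{proof}

\noindent We fix rational constants by the recursion
$$r_1=\frac1{12},\qquad \mu_{k,m}=\Big(\frac{r_k}{8}\Big)^m\ \ (1\le m\le k),\qquad \varepsilon_k=\mu_{k,k},\qquad r_{k+1}=\frac{\varepsilon_k^2}{6k}.$$
Each $1/r_k$ is an integer, and
\begin{equation}\label{constants}
r_{k+1}\le \frac{r_k}2,\qquad \sum_{l>k}r_l\le 2r_{k+1}\le\varepsilon_k\le\mu_{k,m}\le\frac{r_k}8 .
\end{equation}
Set $\Gamma_j=[-1,1]\cap r_j\zz$. The language $L$ has unary function symbols $f_{k,i}$ for $i\le k$, and ternary relation symbols $D_{j,s}$ for $s\in\Gamma_j$. For an element $a$ of an $L$-structure, let
$$N_k(a)=\{f_{k,1}(a),\ldots,f_{k,k}(a)\}\setminus\{a\}.$$
We say that $a$ {\bf points to} $b$ {\bf at level} $k$ if $b\in N_k(a)$. A triple $\tau$ is {\bf $k$-linked} if $\tau\in\Delta(a,N_k(a))$ for some $a$. For $j\le k\le\infty$, the {\bf tolerance} of $\tau$ is
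$$t_{j,k}(\tau)=r_j+\sum\{r_l: j\le l\le k\text{ and $\tau$ is $l$-linked}\}.$$
By \eqref{constants}, we have
\begin{equation}\label{tolerance}
t_{j,k}\le 3r_j\quad\text{and}\quad t_{j,\infty}\le t_{j,k}+2r_{k+1}\le t_{j,k}+\varepsilon_k\quad\text{for finite }k\geq j.
\end{equation}
We consider the $L$-structures $M$ with the following properties:
\begin{enumerate}
\item[(A1)] for each $j$ and $\tau\in M^3$ there is exactly one $s$ with $D_{j,s}(\tau)$; we denote it by $d_j(\tau)$ and require $d_j(a,a,a)=1$ for all $a$;
\item[(A2)] the relation ``$a$ points to $b$ at some level'' has no directed cycle;
\item[(A3)] there is $\kappa\in\Ker(M)$ with $|d_j-\kappa|\le t_{j,\infty}$ on $M^3$ for all $j$;
\item[(A4)] for all $a\in M$, all $k$, and all nonempty $S\subseteq N_k(a)$, there is $\lambda\in\Ker(S\cup\{a\})$ such that
\begin{align*}
|d_{k+1}-\lambda|&\le 3r_{k+1}&&\text{on }S^3,\\
|d_j-\lambda|&\le t_{j,k}-\mu_{k,|S|}&&\text{on }\Delta(a,S),\text{ for all }j\le k.
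\end{align*}
\end{enumerate}
The kernel in (A3) satisfies $|d_j-\kappa|\le3r_j$, so it is the uniform limit of the $d_j$. We call it $\kappa^M$. It is preserved by embeddings. Axiom (A4) is the local condition at level $k$. It says that, judging from finer measurements of $S$, the requirements on $a$ can be met with room to spare.

\begin{lem}\label{universal}
The structures satisfying \textup{(A1)--(A4)} are the models of a recursive universal theory $T_0$.
\end{lem}
\begin{proof}
This is clear for (A1) and (A2). For fixed $k$, the truth of (A4) at $a$ depends on finitely many atomic formulas in $a$. For (A3), given a finite $X\subseteq M$ and $k$, let $F_{X,k}$ be the set of maps $\kappa:M^3\to[-1,1]$ whose restriction to $X$ is a kernel with
$$|d_j-\kappa|\le t_{j,k}+2r_{k+1}\quad\text{on }X^3\text{ for all }j\le k.$$
These sets are compact. They decrease as $X$ and $k$ grow, because $r_{k+1}+2r_{k+2}\le 2r_{k+1}$. Their intersection is the set of kernels as in (A3). So (A3) holds if and only if every $F_{X,k}$ is nonempty, and whether $F_{X,k}$ is nonempty depends on finitely many atomic formulas in the elements of $X$.

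In both cases we are asking whether a finite system of polynomial inequalities with rational coefficients has a real solution. By Tarski's theorem, the corresponding quantifier-free formulas can be computed.
\end{proof}

\noindent To {\bf round} a kernel $\kappa$ at $\tau$ in degree $j$ means to let $d_j(\tau)$ be the largest element of $\Gamma_j$ not exceeding $\kappa(\tau)$. The error is then at most $r_j$, so (A3) holds for this $\tau$ and $j$ whatever the functions are.

\begin{lem}\label{gluing}
Let $(M_i)_{i\in I}$ be models of $T_0$, any two of which intersect in a common substructure. Suppose $\kappa$ is a kernel on $X=\bigcup_iM_i$ which extends every $\kappa^{M_i}$. Then there is a model of $T_0$ with domain $X$ and kernel $\kappa$ which has every $M_i$ as a substructure.
\end{lem}
\begin{proof}
The functions are already defined on $X$. At each triple not contained in a single $M_i$, round $\kappa$ in all degrees. A triple inside $M_i$ keeps its values and tolerances, so (A1) and (A3) hold. A failure of (A2) or (A4) would take place inside $\cl(a)$ for one element $a$, and hence inside some $M_i$.
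\end{proof}

\noindent We next define systems and local satisfiability. Let $M\models T_0$, let $Y\subseteq M$ with $|Y|\le k$, and let $x$ be a variable. A {\bf $k$-system} $\Sigma$ over $Y$ consists of the conditions
\begin{align*}
x&\ne b&&\text{for }b\in Y,\\
f_{l,i}(x)&=g_{l,i}&&\text{for }i\le l\le k,\\
d_j(\tau)&=s_j(\tau)&&\text{for }j\le k\text{ and }\tau\in\Delta(x,Y),
\end{align*}
where $g_{l,i}\in Y\cup\{x\}$ and $s_j(\tau)\in\Gamma_j$. Setting $N^\Sigma_l=\{g_{l,1},\ldots,g_{l,l}\}\setminus\{x\}$, we also require that
$$N^\Sigma_k=Y.$$
Thus the last level is spent on all the parameters at once. For $j\le l\le k$ and $\tau\in\Delta(x,Y)$, put
$$t^\Sigma_{j,l}(\tau)=r_j+\sum\{r_h: j\le h\le l\text{ and }\tau\in\Delta(x,N_h^\Sigma)\}.$$
We call $\Sigma$ {\bf locally satisfiable} if for all $l\le k$ and all nonempty $S\subseteq N^\Sigma_l$ there is $\lambda\in\Ker(S\cup\{x\})$ with
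\begin{equation}\label{local}
\begin{aligned}
|d_{l+1}-\lambda|&\le 3r_{l+1}&&\text{on }S^3,\\
|s_j-\lambda|&\le t^\Sigma_{j,l}-\mu_{l,|S|}&&\text{on }\Delta(x,S),\text{ for all }j\le l.
\end{aligned}
\end{equation}
This depends only on $\Sigma$ and the values of $d_1,\ldots,d_{k+1}$ on $Y^3$. A model $M$ of $T_0$ is {\bf generic} if every locally satisfiable system over a finite subset of $M$ has a solution in $M$.

\begin{lem}\label{realize}
Every locally satisfiable $k$-system $\Sigma$ over $Y\subseteq M\models T_0$ has a solution in some model of $T_0$ extending $M$.
\end{lem}
\begin{proof}
We add a new element $a$, which we identify with $x$. Suppose $Y\neq\emptyset$, and take $\lambda$ as in \eqref{local} for $l=k$ and $S=Y$. On $Y^3$ we have $|\lambda-\kappa^M|\le 6r_{k+1}=\varepsilon_k^2/k$. By Lemma \ref{kernels}(iv) and (iii), $\kappa^M$ extends to a kernel $\kappa$ on $M\cup\{a\}$ which is within $\varepsilon_k$ of $\lambda$ on $(Y\cup\{a\})^3$. As $\varepsilon_k\le\mu_{k,|Y|}$, we get
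\begin{equation}\label{fits}
|s_j-\kappa|\le t^\Sigma_{j,k}\quad\text{on }\Delta(a,Y)\text{ for all }j\le k.
\end{equation}
If $Y=\emptyset$, let $\kappa$ be any kernel on $M\cup\{a\}$ extending $\kappa^M$.

Define $f_{l,i}(a)$ and $d_j(\tau)$ as $\Sigma$ prescribes. Set $f_{l,i}(a)=a$ for $l>k$, and obtain all the remaining values $d_j(\tau)$ by rounding $\kappa$. Then (A1) holds. Nothing points to $a$, so (A2) holds, and $t_{j,l}=t^\Sigma_{j,l}$ on $\Delta(a,Y)$ for $j\le l\le k$. Hence (A3) follows from \eqref{fits}. Axiom (A4) at $a$ is the local satisfiability of $\Sigma$, and at the other elements nothing has changed.
\end{proof}

\noindent The next lemma is our counterpart of the boundary in \cite{BT}. An element may use infinitely many levels, and may waste them on elements outside $Y$. Nevertheless, its approximations up to degree $k$ over $Y$ can be reproduced by a system which stops at level $k$.

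\begin{lem}\label{boundary}
Let $M\models T_0$, $a\in M$, and $Y\subseteq M\setminus\{a\}$ with $|Y|\le k$. Suppose that no element of $Y$ points to $a$ at a level $l\le k$. Identify $x$ with $a$, and let $\Sigma$ be a $k$-system over $Y$ such that $s_j=d_j$ on $\Delta(a,Y)$ for $j\le k$, and such that for $i\le l<k$,
$$g_{l,i}=\begin{cases}f_{l,i}(a)&\text{if }f_{l,i}(a)\in Y,\\ x&\text{otherwise.}\end{cases}$$
Then $\Sigma$ is locally satisfiable.
\end{lem}
\begin{proof}
By the assumption on $Y$, a triple $\tau\in\Delta(a,Y)$ is $l$-linked for a given $l\le k$ exactly when $\tau\in\Delta(a,N_l(a)\cap Y)$. Also $N_l^\Sigma=N_l(a)\cap Y$ for $l<k$, while $N^\Sigma_k=Y$. Therefore $t^\Sigma_{j,l}=t_{j,l}$ on $\Delta(a,Y)$ for $l<k$, and
\begin{equation}\label{gain}
t^\Sigma_{j,k}(\tau)=\begin{cases}t_{j,k}(\tau)&\text{if }\tau\in\Delta(a,N_k(a)\cap Y),\\ t_{j,k}(\tau)+r_k&\text{otherwise.}\end{cases}
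\end{equation}
So \eqref{local} is an instance of (A4) when $l<k$, and also when $l=k$ and $S\subseteq N_k(a)$.

It remains to treat $l=k$ and a set $S\subseteq Y$ such that $S_1=S\cap N_k(a)$ is a proper subset of $S$. Put $m=|S_1|$. For $\lambda\in\Ker(S\cup\{a\})$ and $\tau\in\Delta(a,S)$, define the slack
$$\sigma(\lambda,\tau)=\min_{j\le k}\big(t^\Sigma_{j,k}(\tau)-|d_j(\tau)-\lambda(\tau)|\big).$$
This is a concave $1$-Lipschitz function of $\lambda(\tau)$. Since $|d_{k+1}-\kappa^M|\le 3r_{k+1}$, it suffices to find $\lambda$ which agrees with $\kappa^M$ on $S^3$ and has slack at least $\mu_{k,|S|}$ at every $\tau\in\Delta(a,S)$.

Let $\lambda_0$ be the restriction of $\kappa^M$ to $S\cup\{a\}$. From (A3), \eqref{tolerance} and \eqref{gain} we get
$$\sigma(\lambda_0,\tau)\ge\begin{cases}-\varepsilon_k&\text{if }\tau\in\Delta(a,S_1),\\ r_k-\varepsilon_k&\text{otherwise.}\end{cases}$$
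If $m=0$, the first case does not occur, and $\lambda_0$ is as required by \eqref{constants}.

Assume $m\ge1$. Axiom (A4) gives a kernel on $S_1\cup\{a\}$ which has slack at least $\mu_{k,m}$ on $\Delta(a,S_1)$ and is within $6r_{k+1}=\varepsilon_k^2/k$ of $\kappa^M$ on $S_1^3$. Applying Lemma \ref{kernels}(iv) and then (iii), we obtain $\lambda_1\in\Ker(S\cup\{a\})$ which agrees with $\kappa^M$ on $S^3$ and satisfies
$$\sigma(\lambda_1,\tau)\ge\mu_{k,m}-\varepsilon_k\quad\text{for }\tau\in\Delta(a,S_1).$$
Let $\theta=r_k/4$ and $\lambda=(1-\theta)\lambda_0+\theta\lambda_1$. This is a kernel which agrees with $\kappa^M$ on $S^3$. For $\tau\in\Delta(a,S_1)$, concavity and $m+1\le|S|\le k$ give
$$\sigma(\lambda,\tau)\ge\theta\mu_{k,m}-\varepsilon_k=2\mu_{k,m+1}-\varepsilon_k\ge\mu_{k,m+1}\ge\mu_{k,|S|}.$$
For the other $\tau\in\Delta(a,S)$, we use $|\lambda-\lambda_0|\le2\theta$ to get
$$\sigma(\lambda,\tau)\ge r_k-\varepsilon_k-2\theta\ge \tfrac38 r_k\ge\mu_{k,|S|}.$$
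So $\lambda$ is as required.
\end{proof}

\begin{thm}\label{generic}
The generic models of $T_0$ are the models of a recursive theory $T$. Every model of $T_0$ extends to a model of $T$.
\end{thm}
\begin{proof}
For given $k$ and $|Y|$ there are finitely many forms of $k$-system. For each of them, local satisfiability is a quantifier-free condition on $Y$, which can be computed as in Lemma \ref{universal}. This proves the first statement. Local satisfiability is preserved in extensions, and the models of $T_0$ are closed under unions of chains. So the second statement follows by iterating Lemma \ref{realize}.
\end{proof}

\section{Logical tameness}

\noindent Call a formula {\bf basic} if it is a conjunction of formulas of the forms
$$u=v,\qquad u\ne v,\qquad f_{l,i}(u)=v,\qquad D_{j,s}(u,v,w),$$
where $u,v,w$ are variables. By naming subterms and using (A1), we can write every existential formula as a finite disjunction of existentially quantified basic formulas.

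\begin{thm}\label{QE}
The theory $T$ has quantifier elimination and is complete.
\end{thm}
\begin{proof}
We show by induction on $n$ that $\exists x_1\ldots\exists x_n\,\varphi(x_1,\ldots,x_n,y)$ is equivalent modulo $T$ to a quantifier-free formula in $y$, for every basic $\varphi$ and every finite tuple $y$ of variables. We allow $y$ to be empty. As $L$ has no constants, this also gives completeness.

Let $n\geq 1$. Choose $k$ larger than the number of variables and than all indices $l$ and $j$ occurring in $\varphi$. We describe finitely many formulas of two kinds. Each implies $\exists x_1\ldots\exists x_n\,\varphi$, and each is covered by the induction hypothesis.

For the first kind, replace some $x_m$ in $\varphi$ by another of the variables, or by a term $f_{l,i}(y_h)$ with $l\le k$ and $y_h$ in $y$. Then quantify existentially over the remaining $x_{m'}$. The induction hypothesis applies once we treat the term as a new free variable.

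For the second kind, fix $m$ and let $z$ list all the variables other than $x_m$. Let $c$ be a tuple of values for $z$, with set of entries $Y$. Say that a $k$-system $\Sigma$ over $Y$ \emph{fits} $c$ if every conjunct of $\varphi$ containing $x_m$ becomes, on substituting $x$ for $x_m$ and $c$ for $z$, either a condition of $\Sigma$ or one of $x=x$ and $D_{j,1}(x,x,x)$. Here we do not distinguish $x\ne b$ from $b\ne x$. Let $\chi_m(z)$ say that the conjuncts of $\varphi$ without $x_m$ hold, and that some locally satisfiable $k$-system fits $z$. The latter depends only on the equalities among the entries of $z$ and the values of $d_1,\ldots,d_{k+1}$ on them. So $\chi_m$ is a finite disjunction of basic formulas. By genericity, $\chi_m$ implies $\exists x_m\varphi$. The formulas of the second kind are obtained from the $\chi_m$ by quantifying existentially over the $x_{m'}$ with $m'\ne m$.

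Now suppose $\varphi(a_1,\ldots,a_n,b)$ holds in a model of $T$, and $b$ satisfies no formula of the first kind. Then the $a_m$ are distinct, they do not occur in $b$, and no entry of $b$ points to any of them at a level $l\le k$. By (A2), there is $m$ such that no $a_{m'}$ points to $a_m$. Let $c$ be the tuple of values of the variables other than $x_m$, and let $Y$ be its set of entries. Lemma \ref{boundary} gives a locally satisfiable $k$-system $\Sigma$ over $Y$ built from $a_m$.

We check that $\Sigma$ fits $c$. Every conjunct of $\varphi$ is true of $(a_m,c)$. So no conjunct is $x_m\neq x_m$, equates $x_m$ with another variable $u$, or has the form $f_{l,i}(u)=x_m$ for such a $u$. The other conjuncts containing $x_m$ are of the allowed forms, by the definition of $\Sigma$ and because their indices are less than $k$. Thus $\chi_m(c)$ holds, and $b$ satisfies a formula of the second kind.
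\end{proof}

\noindent From now on, $\MM$ is a monster model of $T$ and $\kappa=\kappa^{\MM}$. Sets, tuples and other models are small.

\begin{cor}\label{embed}
The theory $T$ is decidable. If $A$ is a substructure of $\MM$ and $B\supseteq A$ is a model of $T_0$, then $B$ embeds in $\MM$ over $A$. Moreover, $\acl(A)=\cl(A)$ for all $A\subseteq\MM$.
\end{cor}
\begin{proof}
The first two statements follow from Theorems \ref{generic} and \ref{QE}. For the last, we may assume that $A$ is a substructure. Let $b\notin A$. Take infinitely many copies of $\cl(Ab)$ which pairwise intersect in $A$. Pulling $\kappa$ back along the natural map to $\cl(Ab)$ gives a kernel on their union. Apply Lemma \ref{gluing} and embed the result over $A$. By quantifier elimination, the copies of $b$ all realize $\tp(b/A)$.
\end{proof}

\noindent We turn to imaginaries. Convexity will let us move one copy of a structure to another in steps too small for a definable equivalence relation to notice.

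\begin{prop}\label{WEI}
The theory $T$ has weak elimination of imaginaries.
\end{prop}
\begin{proof}
Let $e=F(a)$, where $a$ is a finite real tuple and $F$ is a $0$-definable function in $T^{\eq}$. Put $A=\cl(a)$ and $C=\acl^{\eq}(e)\cap\MM$. By Corollary \ref{embed}, $C$ is a substructure of $A$. It suffices to show that $e\in\dcl^{\eq}(C)$.

A \emph{copy} is an embedding $g:A\to\MM$ which fixes $C$ pointwise. We write $F(g)$ for $F(g(a))$, and call two copies $g$ and $h$ \emph{disjoint} if $g(A)\cap h(A)=C$. Every element of $A\setminus C$ has infinite orbit over $Ce$. By Neumann's lemma and compactness, there is thus a copy $u$ with
$$u(A)\cap A=C\quad\text{and}\quad F(u)=e.$$
For the same reason, given any two copies there is a third which is disjoint from both. So it is enough to prove $F(g)=F(h)$ for disjoint copies $g$ and $h$. For such a pair, let $q:g(A)\cup h(A)\to A$ be the union of $g^{-1}$ and $h^{-1}$. The \emph{gap} of the pair is the supremum of $|\kappa-q^*\kappa|$ over all triples from $g(A)\cup h(A)$.

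First suppose that the gap is $0$. Let $A'$ be an abstract copy of $u(A)$ over $C$, with $A'\setminus C$ consisting of new elements. Let
$$\rho:g(A)\cup h(A)\cup A'\longrightarrow A\cup u(A)$$
be the union of $q$ and the identification of $A'$ with $u(A)$. It restricts to bijections from $g(A)\cup A'$ and from $h(A)\cup A'$ onto $A\cup u(A)$, and we use these to make both sets into models of $T_0$. The kernel $\rho^*\kappa$ extends the kernels of these two models. It also extends the kernel of $g(A)\cup h(A)$, because the gap is $0$. Glue the three models by Lemma \ref{gluing}, and embed the result in $\MM$ over $g(A)\cup h(A)$. We get a copy $w$ such that both $(g(a),w(a))$ and $(h(a),w(a))$ have the type of $(a,u(a))$. Hence $F(g)=F(w)=F(h)$.

Next, for each $\delta>0$, being a pair of disjoint copies with gap at most $\delta$ is a type-definable condition on the images of the elements of $A$. Indeed, for real $\gamma$, the inequality $|\kappa(\tau)-\gamma|\le\delta$ holds if and only if $|d_j(\tau)-\gamma|\le\delta+3r_j$ for all $j$. By compactness and the previous paragraph, there is $\delta>0$ such that $F(g)=F(h)$ whenever the gap is at most $\delta$.

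Finally, let $g$ and $h$ be any disjoint copies, and take $n\ge2/\delta$. Put $A_0=g(A)$ and $A_n=h(A)$. Let $A_1,\ldots,A_{n-1}$ be abstract copies of $A$ over $C$, consisting of new elements outside $C$, and let $X=A_0\cup\dots\cup A_n$. For $1\le m\le n$, let $q_m:X\to A_0\cup A_n$ send $A_i$ canonically onto $A_0$ for $0\le i<m$, and onto $A_n$ for $m\le i\le n$. By Lemma \ref{kernels}(i) and (ii),
$$\kappa'=\frac1n\sum_{m=1}^nq_m^*\kappa$$
is a kernel on $X$. Every $q_m^*\kappa$, and hence $\kappa'$, extends the kernels of $A_0\cup A_n$ and of $A_1,\ldots,A_{n-1}$. Glue these models along $\kappa'$ and embed the result over $A_0\cup A_n$. This gives pairwise disjoint copies $g=g_0,g_1,\ldots,g_n=h$. For $m\ne i$, the map $q_m$ sends $A_{i-1}$ and $A_i$ onto the same copy, so the term $q_m^*\kappa$ contributes nothing to the gap of $(g_{i-1},g_i)$. That gap is therefore at most $2/n\le\delta$. It follows that $F(g_0)=F(g_1)=\dots=F(g_n)$.
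\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}, part 1]
Completeness and quantifier elimination are Theorem \ref{QE}, and weak elimination of imaginaries is Proposition \ref{WEI}. Corollary \ref{embed} gives decidability. It also gives the description of algebraic closure, since the function symbols are unary.
\end{proof}

\section{Combinatorial tameness}

\noindent For subsets of $\MM^{\eq}$, recall that $A$ and $B$ are algebraically independent over $C$ if $\acl^{\eq}(AC)\cap\acl^{\eq}(BC)=\acl^{\eq}(C)$. We use the following result of Adler \cite[Proposition 1.5 and Theorem 4.3]{Adler}.

\begin{fact}\label{modular}
If the lattice of algebraically closed sets of imaginaries of a complete theory is modular, then algebraic independence is a strict independence relation. The theory is then rosy, and thorn-independence, being the weakest strict independence relation, coincides with algebraic independence.
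\end{fact}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}, part 2]
We show that $T$ is rosy and identify thorn-independence. By Proposition \ref{WEI}, every algebraically closed $X\subseteq\MM^{\eq}$ equals $\acl^{\eq}(X\cap\MM)$. With Corollary \ref{embed}, this shows that $X\mapsto X\cap\MM$ is an order isomorphism from the algebraically closed sets onto the substructures of $\MM$. The substructures are closed under union and intersection, so they form a distributive lattice. Now apply Fact \ref{modular}.
\end{proof}

\noindent For $\NSOP_1$ we use the criterion of Chernikov and Ramsey \cite[Proposition 5.8]{CR}, in the form given by Kaplan and Ramsey \cite[Theorem 9.1]{KR}.

\begin{fact}\label{criterion}
Suppose a complete theory has an automorphism-invariant ternary relation $\ind$ with the following properties for every model $M$:
\begin{enumerate}
\item if $a\ind_Mb$ fails, then there is $\varphi(x,b)\in\tp(a/Mb)$ such that $a'\ind_Mb$ fails for every $a'$ satisfying $\varphi(x,b)$;
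\item $a\ind_MM$ for all $a$;
\item $aa'\ind_Mbb'$ implies $a\ind_Mb$;
\item $a\ind_Mb$ implies $b\ind_Ma$;
\item if $a\ind_Mb$, $a'\ind_Mc$, $b\ind_Mc$ and $a\equiv_Ma'$, then there is $a''$ with $a''\equiv_{Mb}a$, $a''\equiv_{Mc}a'$ and $a''\ind_Mbc$.
\end{enumerate}
Then the theory is $\NSOP_1$, and $a\ind_Mb$ implies that $a$ and $b$ are Kim-independent over $M$.
\end{fact}

\noindent For each $p\in\MM$, fix unit vectors $(v_{p,x})_{x\in\MM}$ representing $\kappa(p,\cdot,\cdot)$. Given a model $M$ and $p\in M$, write
$$v_{p,x}=u_{p,x}+w_{p,x},$$
where $u_{p,x}$ is the projection of $v_{p,x}$ on the closed span of $\{v_{p,m}:m\in M\}$. Then $u_{p,x}$ depends only on $\tp(x/M)$, and $\la w_{p,x},w_{p,y}\ra=\la v_{p,x},w_{p,y}\ra$. Define $A\ind_MB$ to mean that $\cl(A)\cap\cl(B)\subseteq M$ and
$$\la w_{p,x},w_{p,y}\ra=0\quad\text{for all }p\in M,\ x\in\cl(A),\ y\in\cl(B).$$
This is the relation in Theorem \ref{main3}. It is invariant because $\kappa$ is, and it clearly satisfies (2), (3) and (4) of Fact \ref{criterion}. The next lemma gives (1).

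\begin{lem}\label{witness}
Suppose $a\ind_Mb$ fails. Then there are a term $t$, an element $y\in\cl(b)$, and a formula $\varphi(x,b)\in\tp(a/Mb)$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $y\notin M$, and $\varphi(x,b)$ is $t(x)=y$;
\item[(ii)] for some $p\in M$ and $\delta>0$, every $a'$ satisfying $\varphi(x,b)$ has $|\la v_{p,t(a')},w_{p,y}\ra|\ge\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\cl(a)\cap\cl(b)\not\subseteq M$, we get (i). Otherwise there are $p$, $t$ and $y$ with $\la v_{p,t(a)},w_{p,y}\ra\neq0$. The vector $w_{p,y}$ is a limit of finite linear combinations of $v_{p,y}$ and the $v_{p,m}$ with $m\in M$. Also, $\kappa$ is the uniform limit of the $d_j$. So the function $z\mapsto\la v_{p,z},w_{p,y}\ra$ is a uniform limit of functions, each of which depends on finitely many atomic formulas in $z$ over $My$. Its absolute value is therefore bounded away from $0$ on some $My$-definable set containing $t(a)$. This gives (ii).
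\end{proof}

\begin{lem}\label{IT}
The relation $\ind$ satisfies \textup{(5)} of Fact \ref{criterion}.
\end{lem}
\begin{proof}
Put $A_1=\cl(Ma)$, $A_2=\cl(Ma')$, $B=\cl(Mb)$ and $C=\cl(Mc)$. Then $A_1\cap B=A_2\cap C=B\cap C=M$, and $a\mapsto a'$ induces an isomorphism $A_1\to A_2$ over $M$. Let $A$ be an abstract copy of $A_1$ over $M$, with $A\setminus M$ consisting of new elements. For $z\in A$, write $z_1$ and $z_2$ for the corresponding elements of $A_1$ and $A_2$. Give $A\cup B$ the structure of $A_1\cup B$, and give $A\cup C$ the structure of $A_2\cup C$.

We construct a kernel on $A\cup B\cup C$ extending those of $A\cup B$, $A\cup C$ and $B\cup C$. It can be defined for each first argument $p$ separately. If $p\notin M$, then $p$ lies in just two of the three models, and only these two impose conditions. So Lemma \ref{kernels}(iii) applies.

Suppose $p\in M$. Keep the vectors $v_{p,y}$ for $y\in B\cup C$. Let $J$ be a linear isometry from their ambient Hilbert space into a new orthogonal summand, and give $z\in A\setminus M$ the vector $u_{p,z_1}+Jw_{p,z_1}$. Inner products within $A$ are then those of $A_1$, and so also those of $A_2$. Since $u_{p,z_1}=u_{p,z_2}$, the inner product of the vector of $z$ with $v_{p,y}$ is
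$$\la u_{p,z_1},v_{p,y}\ra=\la u_{p,z_2},v_{p,y}\ra .$$
For $y\in B$ this equals $\kappa(p,z_1,y)$, because $a\ind_Mb$. For $y\in C$ it equals $\kappa(p,z_2,y)$, because $a'\ind_Mc$. So we have the required kernel.

Glue the three models by Lemma \ref{gluing}, and embed the result in $\MM$ over $B\cup C$. Let $a''$ be the image of the copy of $a$. Quantifier elimination gives $a''\equiv_{Mb}a$ and $a''\equiv_{Mc}a'$. The image of $A$ meets $B\cup C$ in $M$, and the displayed inner products then show that $a''\ind_Mbc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Lemmas \ref{witness} and \ref{IT} complete the verification of the hypotheses of Fact \ref{criterion}. So $T$ is $\NSOP_1$, and $\ind$ implies Kim-independence.

Conversely, suppose $a\ind_Mb$ fails, and take $t$, $y$ and $\varphi$ from Lemma \ref{witness}. Let $(b_i)_{i\geq 1}$ be a Morley sequence over $M$ in a global coheir of $\tp(b/M)$, and let $y_i\in\cl(b_i)$ correspond to $y$. For $i>j$, the type $\tp(b_i/Mb_j)$ is finitely satisfiable in $M$. By (1), (2) and (4) of Fact \ref{criterion}, this gives $b_i\ind_Mb_j$. In case (i) of Lemma \ref{witness}, the $y_i$ are therefore distinct. In case (ii), the vectors $w_{p,y_i}$ are pairwise orthogonal of norm at most $1$, so by Bessel's inequality no tuple satisfies more than $\delta^{-2}$ of the formulas $\varphi(x,b_i)$. In either case $\{\varphi(x,b_i):i\geq 1\}$ is inconsistent, so $\varphi(x,b)$ Kim-divides over $M$.
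\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, part 3]
We have just seen that $T$ is $\NSOP_1$. Let $R$ be the relation $D_{1,1}$. We show that the formula $R(p,x,y)$, with object variable $x$, has $\TP_2$.

Any set with a kernel becomes a model of $T_0$ if we interpret each $f_{k,i}$ as the identity and round the kernel everywhere, since (A2) and (A4) are then vacuous. Apply this to a set $X$ of distinct elements $p_1,p_2,\ldots$ and $y_1,y_2,\ldots$, using the kernel in which each element of $X$ attaches an orthonormal family to $X$. Embed $X$ in $\MM$, and consider the array of formulas $R(p_i,x,y_j)$.

By \eqref{tolerance}, $R(p_i,x,y_j)$ implies $\kappa(p_i,x,y_j)\ge1-3r_1=3/4$. As $v_{p_i,y_j}$ and $v_{p_i,y_{j'}}$ are orthogonal for $j\ne j'$, and $2(3/4)^2>1$, each row is $2$-inconsistent.

Now let $\eta$ be any function from the positive integers to themselves. Extend the kernel to a new element $a$ as follows. Each $p_i$ gives $a$ the vector of $y_{\eta(i)}$, and every other element, including $a$, attaches an orthonormal family to $X\cup\{a\}$. Rounding gives a model of $T_0$ which extends $X$ and satisfies $R(p_i,a,y_{\eta(i)})$ for all $i$. By Corollary \ref{embed}, the path $\{R(p_i,x,y_{\eta(i)}):i\geq 1\}$ is consistent. Thus $T$ has $\TP_2$ and is not simple.

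The same array shows that the reduct of $T$ to $R$ has $\TP_2$. Completeness, decidability and $\NSOP_1$ pass to this reduct. So does rosiness, by its characterization in \cite{EO} through ranks of uniformly definable equivalence relations, which can only decrease in a reduct.
\end{proof}

\section{Further questions}

\noindent The theory $T$ is not superrosy, because one element can point to infinitely many algebraically independent elements. Our proof of quantifier elimination needs this unlimited supply of levels. Is every superrosy $\NSOP_1$ theory simple? We do not know the answer even for theories of $U$-thorn-rank one.

We have described thorn-forking and Kim-forking in $T$, but not ordinary forking. It would be good to have such a description, and also an explicit axiomatization of the reduct to $R$.

Finally, the structures in \cite{BT} come from arithmetic, while ours was built for the purpose. Is there a group or a field of independent interest whose theory is rosy and $\NSOP_1$ but not simple?

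\end{document}
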